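\documentclass[prl,aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}
\title{Hole Widths in Dipolar Field Distributions: Power-Law Bounds
and Failure of the Universal Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Alonso and Fern\'andez (AF) found a hole of half-width $W\simeq0.75\,\delta$ in
simulations of Ising dipoles that flip only within a tunnel window of half-width
$\delta$ \cite{AF}. Stamp and Tupitsyn remarked that at long times the width is
governed by the evolving dipolar fields \cite{ST}. Tupitsyn, Stamp and Prokof'ev
(TSP) later claimed that, in weakly polarized crystals of any lattice type, the
field scale of the hole and the loss of magnetization grow as $\sqrt t$
\cite{TSP}. We prove that this law is not universal.

The closest earlier work is the theory of Ref.~\cite{FA}. It assumes random
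Lorentzian field increments and predicts growth as $t^p$, with
\begin{equation}\label{FAeq}
p^{-1}\sin\pi p=3^{5/2}/(8\pi^2g),
\end{equation}
where $g$ is the dimensionless density of resonant spins defined below. Each
side has supported its law with simulations, and we know of no proof of either.
Here we treat the many-spin dynamics without a closure assumption. The results
cover both the square window of AF and the exponential window of
Ref.~\cite{PS}.

Spins $s_i=\pm1$ occupy the $N$ sites of a Bravais lattice that lie in a cube.
The unit cell has volume one, and the field on spin $i$ is
\[
h_i=H+h_d\sum_jJ(\mathbf r_i-\mathbf r_j)s_j,\qquad
J(\mathbf r)=\frac{r^2-3z^2}{r^5},\qquad J(0)=0 .
\]
Spin $i$ flips at rate $\Gamma\eta(h_i/\delta)$. The function $\eta$ is piecewise
continuous, is bounded away from zero on $[-1,1]$, and obeys
$0\le\eta(y)\le Ce^{-|y|}$. Both directions have the same rate, as is
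appropriate when $k_BT$ is much larger than the window energy \cite{note}. The
uniform distribution of spins is then reversible, and we start from it. Let $P$
be the probability density of the dipolar field in the infinite lattice of
random spins, and put $g=h_dP(-H)$.

Let $n(t)$ be the mean fraction of reversed spins, those with
$s_i(t)\ne s_i(0)$. By the hole we mean their mean distribution over $h_i(t)$.
Its half-width $W(t)$ is the least $W$ such that $|h|\le W$ holds half of its
area. For a Lorentzian this is the usual half-width. We also follow the
magnetization loss $\tilde m(t)=1-m(t)/m_0$ from a product state of
polarization $m_0\to0$.

We take $\delta\to0$ at fixed $V=N\delta/h_d$, and then $V\to\infty$. The mean
number of spins with $|h_i|\le\delta$ is $2gV$. In this limit every fixed
$\Gamma t\gg1$ lies in the range $\tilde m\ll1$ for which the two laws above
were proposed.

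\medskip\noindent\textbf{Theorem.} \emph{Let $Q(t)$ be any of $W(t)/\delta$,
$n(t)h_d/\delta$ and $\tilde m(t)h_d/\delta$, and let $Q_-(t)$ and $Q_+(t)$ be
its lower and upper limits.}

\emph{(i) For every lattice and every $H$ there are $c,p_->0$ such that}
\[
Q_-(t)\ge c\,(\Gamma t)^{p_-}\qquad\text{for all }\Gamma t\ge1 .
\]

\emph{(ii) There is an absolute constant $C_0$ such that, if $0<p\le1$ and
$g\le e^{-C_0/p}$, then}
\[
Q_+(t)\le C\,(\Gamma t)^{p}\qquad\text{for all }\Gamma t\ge1,
\]
\emph{with $C$ independent of $t$.}
\medskip

We first reduce the problem to static estimates for a Poisson process. We then
prove (i) with explicit sequences of flips and (ii) with an almost conserved
observable. Both tools are standard for kinetically constrained models
\cite{KCM}. Counting $r^{-3}$ resonances scale by scale goes back to Levitov
\cite{Lev}.

Set $\Gamma=h_d=1$, $A=\sum_ia_is_i$ and $D(t)=\E[A(t)-A(0)]^2$. If all $a_i=1$,
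then $D=2N\tilde m$. If the $a_i$ are independent random signs, included in the
average, then $D=4Nn$. We treat both cases together. Write $s^j$ for $s$ with
spin $j$ flipped, and define
\[
\nabla_jF=F(s^j)-F(s),\qquad
\mathcal E(F)=\tfrac12\E\sum_j\eta(h_j/\delta)(\nabla_jF)^2 .
\]
By the spectral theorem, $D$ is increasing and concave, and
$\E[F(t)-F(0)]^2\le2t\mathcal E(F)$. Hence, for every $F$,
\begin{equation}\label{up}
D(t)\le4t\mathcal E(F)+8\E(A-F)^2 .
\end{equation}
For $F_t(s)=\E[A(t)\,|\,s(0)=s]$, the inequalities $(1-e^{-x})^2\le1-e^{-x}$ and
$xe^{-2x}\le1-e^{-x}$ give
\begin{equation}\label{low}
\E(A-F_t)^2\le D(t)/2,\qquad \mathcal E(F_t)\le D(t)/2t .
\end{equation}

\medskip\noindent\textbf{Lemma.} \emph{Let $d=\delta^{-0.3}$ and let
$\delta\to0$ at fixed $V$.}

\emph{(a) Each $h_i$ lies in any given interval of length $\delta$ with
probability at most $C\delta$.}

\emph{(b) Take $m$ sites farther than $d$ from the surface, each with at most
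one of the others within distance $d$. Given their spins, the probability that
their $h_a/\delta$ lie in bounded intervals $I_a$ is $O(\delta^m)$. If no two are
within distance $d$, it is $\delta^m[\prod_ag|I_a|+o(1)]$.}

\emph{(c) The points $(\delta^{1/3}\mathbf r_i,h_i/\delta,s_i)$ converge in law,
on bounded sets, to a Poisson process of intensity $g\,dx\,dh$ in a cube of
volume $V$, with independent fair signs.}

\medskip\noindent\emph{Proof.} We use Fourier inversion and factorial moments,
as in work on local energy statistics \cite{REM}. Up to a phase, the
characteristic function of the $m$ fields is
\[
\chi(\theta)=\prod_{\mathbf r}\cos\psi(\mathbf r),\qquad
\psi(\mathbf r)=\sum_a\theta_aJ(\mathbf r-\mathbf r_a),
\]
where the product runs over the other sites. We claim that
\begin{equation}\label{chi}
|\chi(\theta)|\le C\exp(-c|\theta|^{3/5})\qquad\text{for }|\theta|=O(1/\delta).
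\end{equation}
If a signed sum of at most four values of $\psi$ has modulus in $[c_1,3]$, one
of their cosines has modulus at most $1-c$. It therefore suffices to find
$c|\theta|^{3/5}$ such sums on disjoint sites when
$|\theta|=\max|\theta_a|=|\theta_1|$ is large. Let $\ell$ be the distance from
$\mathbf r_1$ to the nearest other chosen site $\mathbf r_2$, and let
$\mathbf e$ be a primitive lattice vector.

Suppose that $|\theta|\le c_2\ell^4$, with $c_2$ small. At distances of order
$|\theta|^{1/4}$ from $\mathbf r_1$ there are $c|\theta|^{3/4}$ sites where the
$\theta_1$ term of $\psi(\mathbf r+\mathbf e)-\psi(\mathbf r)$ has modulus in
$[1,2]$. The other terms add at most $C|\theta|/\ell^4\le1/2$. This argument
works in any fixed open cone, so for $m=1$ it also covers sites near the
surface.

Suppose instead that $|\theta|>c_2\ell^4$, so that $\ell\ll d$. Put the origin at
the midpoint of the pair, which is an inversion center of the lattice. The pair
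contributes $\theta_+J_++\theta_-J_-$ to $\psi$, where
$J_\pm=J(\mathbf r-\mathbf r_1)\pm J(\mathbf r-\mathbf r_2)$ are even and odd.
Choose the sign for which $|\theta_\pm|\ge|\theta|/2$. For $r\ll d$,
\[
[\psi(\mathbf r+\mathbf e)-\psi(\mathbf r)]\pm
[\psi(-\mathbf r-\mathbf e)-\psi(-\mathbf r)]
=2\theta_\pm[J_\pm(\mathbf r+\mathbf e)-J_\pm(\mathbf r)]+O(\delta^{0.2}).
\]
For $r\gg\ell$ we have $J_+\simeq2J$ and
$J_-\simeq(\mathbf r_2-\mathbf r_1)\cdot\nabla J$, and likewise for their
gradients. Take $r$ of the order of a large multiple of $|\theta|^{1/4}$ for the
upper sign, or of $(|\theta|\ell)^{1/5}$ for the lower. The right side then has
modulus in $[c_1,1]$ on a fixed fraction of the sites. This proves (\ref{chi}).

Now smooth the intervals with functions whose Fourier transforms have compact
support. Equation (\ref{chi}) gives (a) and the bound in (b). For separated
sites, $\chi$ tends pointwise to the product of the one-site characteristic
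functions. Dominated convergence gives the rest of (b).

For (c), consider the sites with $|h_i|\le M\delta$. Discard those within $4d$ of
the surface or within $d$ of another such site. By (a) and (b), their mean
number tends to zero. In the $m$th factorial moment of the remaining sites,
tuples with a distance below $3d$ contribute $o(1)$. The requirement that there
be no close neighbor changes this moment by $O(N^md^3\delta^{m+1})=o(1)$. By (b),
all factorial moments tend to the Poisson ones. $\square$
\medskip

We also need the range of $g$. Split the lattice into two halves related by
inversion. Their fields are independent, and have bounded continuous densities
by the cone argument. They have Gaussian tail bounds because $\sum J^2<\infty$,
and full support because also $\sum|J|=\infty$. Convolution gives
\begin{equation}\label{g}
0<g\le Ce^{-cH^2}.
\end{equation}

From now on fields are in units of $\delta$ and positions are
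$x=\delta^{1/3}\mathbf r$. Flipping $j$ adds $-2J(x_i-x_j)s_j$ to each $h_i$.
Such shifts preserve the Poisson law of the other points.

The Lemma applies to bounded, almost surely continuous functions of the points
with $|h|\le M$. It also applies when these functions are evaluated after one
flip. Indeed, the shift is bounded at distances greater than $\rho$ from the
flipped point. By flip invariance of the uniform measure and (b), a point with
$|h|\le M$ lies closer than $\rho$ after the flip with a probability that
vanishes as $\rho\to0$.

\medskip\noindent\emph{Proof of (i).} Here constants may depend on $g$ and
$\eta$. We define a procedure $\mathrm{Flip}(i,L)$, for $L$ a power of two and
$|h_i|\le L$, whose net effect is to reverse spin $i$ alone. Its recursive use
and undoing of helper spins follows the path constructions for the East model
\cite{East}.

If $L\le1$, flip $i$. Otherwise scan upward the cone of points whose height
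above $x_i$ is $z>0$ and whose horizontal distance from $x_i$ is at most $z/2$.
Put $v=z^3$ and start at $v=16/L$. In this cone $2/v\le2|J|\le4/v\le L/4$.
\begin{enumerate}
\item A point $j$ met in the scan is a helper if its current field obeys
$|h_j|\le L/4$ and its flip would shift $h_i$ toward zero. For each helper call
$\mathrm{Flip}(j,L/2)$. Stop at the first helper after which $|h_i|\le4/v$, and
denote its coordinate by $v_*$.
\item Call $\mathrm{Flip}(i,L')$, where $L'$ is the least power of two with
$L'\ge4/v_*$. Then $L'\le L/4$, and any new scan starts above $2v_*$.
\item Undo the helpers in reverse order by calling $\mathrm{Flip}(j,L/2)$. This
is allowed because the flip of $i$ has shifted each $h_j$ by at most $L/4$.
\end{enumerate}

Consider first the Poisson process in all space. The data of each subcall are
determined by points below the start of its scan. Given these points, its
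helpers arrive at rate $\nu=\pi g/3$ in the variable $y=Lv/16\ge1$. Each helper
but the last lowers $|h_i|$ by at least $L/8y$. The scan can therefore pass $y$
only if $\sum_{y_j\le y}1/y_j\le8$. For $\zeta=e^{-18/\nu}$ and $\zeta y\ge1$, this
has probability at most
\[
\exp\Big[8\zeta y-\nu\int_{\zeta y}^y(1-e^{-\zeta y/y'})\,dy'\Big]\le e^{-\zeta y}.
\]
Thus the range of a scan, and hence its number of helpers, have exponential
tails.

Give each subcall a cost $\tau$, equal to the ordinal number of its helper plus
that helper's $\lceil y\rceil$. In step 2 use the last helper. For some
$\beta>0$, the conditional mean of $\sum e^{\beta\tau}$ over the immediate
subcalls of any call is at most $C$.

Now fix $L=2^k$ and a root $i$ with $|h_i|\le L$. Nested chains of calls have
depth at most $k$. Some chain has total cost above $Bk$ with probability at most
$kC^ke^{-\beta Bk}$, which is below $L^{-4}$ for a large constant $B$. Let $G_i$
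be the event that $|h_i|\le L$ and that there is no such chain. It depends only
on points within $Ck^{1/3}$ of $x_i$. We use only roots at twice this distance
from the surface or more.

To apply the Lemma, let the procedure ignore points whose initial field exceeds
$M$ in modulus. Also require in $G_i$ that the points used have distinct
heights and be $1/M$ apart. For large $M$ the failure probability remains below
$2L^{-4}$. On the lattice, define
\[
\Phi(F)=\E\sum_i1_{G_i}a_is_i[F(s)-F(s^i)]=\E(SF),\qquad
S=\sum_ia_is_i[1_{G_i}(s)+1_{G_i}(s^i)] .
\]
For large $V$ and small $\delta$,
\begin{equation}\label{S}
\Phi(A)\ge cLV,\qquad \E S^2\le CLV .
\end{equation}
To check the second bound, pass to the Poisson limit, where
$2\sum a_is_i1_{|h_i|\le L}$ has mean square at most $8gLV$. Its difference from
$S$ is a sum of terms that are odd under the flip of their own root, and so
have mean zero. Terms farther apart than $Ck^{1/3}$ are independent. By the
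Cauchy--Schwarz inequality, the other pairs contribute at most
$CLV\cdot L^{-2}(1+Lk)$.

Let $Z_j(s')$ count the flips of $j$ out of configuration $s'$, over all roots
$i$ and all starting configurations in $G_i$. We claim that
\begin{equation}\label{Z}
\E\sum_jZ_j^2\le Ve^{Ck}.
\end{equation}
Attach a record to each flip. Its \emph{type} lists the levels $L_1>L_2>\dots$ of
the open calls, the step each is executing, and the two integers that make up
each cost $\tau_b$. There are at most $e^{Ck}$ types. Its \emph{sites} are the
root and the helpers of each open call up to the current one. There are at most
$Bk+1$ sites. The record and $s'$ determine the starting configuration and the
place of the flip in the procedure.

Given the type and the positions and signs of the sites, the selection rule
confines the field in $s'$ of each helper of call $b$ to an interval of length
$L_b/2$. The root's field is confined to an interval of length $2L$. The helpers
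of call $b$ lie in a ball about the root of radius
$C\sum_{m\le b}(\tau_m/L_m)^{1/3}$. Let $\mu_b$ be $gL_b$ times the volume of
this ball. H\"older's inequality gives
\[
\mu_b\le C\sum_{m\le b}2^{-(b-m)/3}\tau_m,\qquad \sum_b\mu_b\le Ck .
\]
Helpers are ordered by height. The mean number of ways to choose $\ell_b$ of
them for each $b$ is thus at most $\prod_b\mu_b^{\ell_b}/\ell_b!\le e^{Ck}$, and the
mean number of records is at most $Ve^{Ck}$.

For a second record with the same $j$, there are at most $e^{Ck}$ ways to specify
which sites it shares with the first. Its root, if not shared, lies within
$Ck^{1/3}$ of $j$ and contributes a factor $CkL$. Its other new sites contribute
$e^{Ck}$ as before. Part (b) of the Lemma justifies this count on the lattice,
since the sites of each record are $1/M$ apart. This proves (\ref{Z}).

Summing increments along the paths gives
$|\Phi(F)|\le C[Ve^{Ck}\mathcal E(F)]^{1/2}$. Write
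$\Phi(A)=\Phi(A-F_t)+\Phi(F_t)$ and use (\ref{low}) and (\ref{S}):
\[
cLV\le[LVD(t)]^{1/2}+[Ve^{Ck}D(t)/t]^{1/2}.
\]
Hence $D(t)\ge c2^kV$ whenever $t\ge e^{Ck}$. Together with concavity of $D$,
this proves (i) for $n$ and $\tilde m$. The mean number of all spins with
$|h|\le w$ tends to $2gwV$. Half of the $D/4$ reversed spins must fit within the
half-width, so (i) follows for $W$. $\square$

\medskip\noindent\emph{Proof of (ii).} We remove from $A$ the spins that are
likely to reach the window, marking them in $k+1$ rounds. We work with the
Poisson process in the cube. Until (\ref{E}), constants are absolute unless
they carry the subscript $R$.

Fix $R>3$ and $k\ge1$. Put $L_l=k^28^l$ and $u_{-1}=0$. For $l=0,\dots,k$ define
\begin{align}
X_l(x)&=2\sum_iJ(x-x_i)s_i\xi_i,\qquad
\omega_l(x,h)=\E_\xi\sech\frac{h-X_l(x)}{L_l},\label{om}\\
u_l(x,h)&=\Big[\max_{b\le l}\{R+l-b+\ln\omega_b(x,h)\}\Big]_0^1 .\label{u}
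\end{align}
Here $[\cdot]_0^1$ denotes truncation to $[0,1]$. In round $l$ the auxiliary
variables $\xi_i\in\{0,1\}$ are independent with means $u_{l-1,i}/2$, where
$u_{l,i}=u_l(x_i,h_i)$. Thus $h-X_l$ is the field after the marked spins have
been randomized.

If $u_l>0$, then $u_{l+1}=1$. Since $\int\omega_b\,dh=\pi L_b$, the set of $h$ with
$u_l(x,h)>0$ has length at most $5e^RL_l$. Call the points with
$u_{l,i}>0=u_{l-1,i}$ generation $l$. Their region is determined by the earlier
generations and is disjoint from the regions already inspected. Given the
earlier generations, generation $l$ is therefore Poisson, with independent fair
signs and spatial intensity at most $\gamma L_l$, where $\gamma=5ge^R$. We assume
$\gamma\le1$.

The test function is $F=\sum_ia_is_i(1-u_{k,i})$, understood as $A$ minus a finite
sum. The value $u_{k,i}$ is fixed before $s_i$ is revealed, so
\begin{equation}\label{AF}
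\E(A-F)^2=\E\sum_iu_{k,i}^2\le\gamma L_kV .
\end{equation}

To estimate $\mathcal E(F)$, the Mecke formula \cite{LP} lets us add a point $j$
and integrate over its position and field. Put the origin at $x_j$. We
interpolate between $s$ and $s^j$, labeling points by their fields in $s$. For
$0\le\lambda\le1$, run (\ref{om}) and (\ref{u}) with the mean of $\xi_j$ in round
$l$ replaced by
\begin{equation}\label{int}
(1-\lambda)\,u_{l-1,j}/2+\lambda\,(1-u_{l-1,j}/2).
\end{equation}
By induction, $\lambda=0$ gives the marks of $s$ and $\lambda=1$ those of $s^j$.
The properties of the generations hold for each $\lambda$.

Only finitely many points are ever marked, since $\omega_l$ is at most the sum
of the $\sech$ terms over all choices of $\xi$. The marks are therefore Lipschitz
in $\lambda$. Let a dot denote the right derivative, and put
$\Delta_l(x)=\sup_h|\dot u_l(x,h)|$. This function depends only on generations
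before $l$. For $i\ne j$, almost surely $\dot u_{l,i}=0$ unless $i$ is in
generation $l$. Independence of the signs gives
\begin{equation}\label{grad}
\E\Big(\nabla_j\sum_{i\ne j}a_is_iu_{k,i}\Big)^2
\le\sup_\lambda\,\gamma L_k\,\E\!\int\Delta_k^2\,dx .
\end{equation}

Suppose first that $|h_j|\le L_0$. Then $u_{0,j}=1$, so spin $j$ is absent from
$F$, and (\ref{int}) equals $1/2$ for all $l\ge1$. The perturbation enters only
in round zero. Below, sums over $i$ omit $j$, and
\[
r_l=L_l^{-1/3},\qquad q_l(x)=(1+|x|/r_l)^{-1},\qquad
K_l(x)=J(x)1_{|x|\ge r_l}/L_l .
\]
Note that $|K_l|\le Cq_l^3$.

We begin with the transfer of the perturbation from one round to the next. By
Taylor's formula,
\[
\partial\omega_b/\partial u_{b-1,i}
=-s_iK_b(x-x_i)\,\E_\xi\sech'[(h-X_b)/L_b]+O(q_b(x-x_i)^6).
\]
Hence $|\dot\omega_b(x,h)|\le\phi_b(x)$, where $\phi_0=Cq_0^3$ and, for $b\ge1$,
\[
\phi_b(x)=C\Big|\sum_iK_b(x-x_i)s_i\dot u_{b-1,i}\Big|
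+C\sum_iq_b(x-x_i)^6|\dot u_{b-1,i}| .
\]
Condition on the generations before $b-1$. Then
\begin{equation}\label{four}
\E[\phi_b(x)^4\,|\,\cdot\,]\le
C\gamma L_{b-1}\int q_b(x-y)^8\Delta_{b-1}(y)^4\,dy .
\end{equation}
For the first sum, use the Poisson identity
$\E(\sum s_if_i)^4=\int f^4+3(\int f^2)^2$, with integrals against the intensity,
and $(\int q^6\Delta^2)^2\le\int q^4\int q^8\Delta^4$. For the second, use
$(\sum q^6\Delta)^4\le(\sum q^4)^3\sum q^{12}\Delta^4$ and the Mecke formula.

Next we show that an old round can influence $\dot u_l$ only in an unusual
environment. For $m\ge1$,
\begin{gather}
\omega_{m-1}(x,h)\le e^{Y_m(x)}\,\omega_m(x,h)^2,\label{sq}\\
Y_m(x)=C\Big[1+\sum_{i:\,u_{m-1,i}>0}q_m(x-x_i)^4
+\sum_{a=1,2}\Big|\sum_iK_m(x-x_i)s_iu_{m-a,i}\Big|\Big].\nonumber
\end{gather}
To prove this, call $j$ and the marked points within $r_m$ of $x$ near, and let
$N_*$ be their number. Denote by $X^{\rm f}$ the part of $X$ due to the other
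points. Let $X_*$ be the possible value of the near part of $X_{m-1}$ closest to
$h$, and put $y=|h-X_*|/L_m$. Every $\xi_i$ that can be nonzero in round $m-1$ is
fair in round $m$. The near part of $X_m$ thus equals $X_*$ with probability at
least $2^{-N_*}$. From $e^{-|x|}\le\sech x\le2e^{-|x|}$ and Jensen's inequality,
\[
\omega_{m-1}\le2e^{-2y}\,\E_\xi e^{2|X^{\rm f}_{m-1}|/L_m},\qquad
\omega_m\ge2^{-N_*}e^{-y}\big(\E_\xi e^{2|X^{\rm f}_m|/L_m}\big)^{-1/2}.
\]
Hoeffding's lemma bounds each expectation by
$2\exp(2|\sum K_ms_iu_i|+2\sum K_m^2)$, with sums over the corresponding marked
points. This proves (\ref{sq}).

If $\dot u_l(x,h)\ne0$, the maximum in (\ref{u}) lies in $[0,1]$, and its
derivative is $\dot\omega_b/\omega_b$ for a maximizing $b$. Put
$f_m=-\ln\omega_m$. Then $f_b\le R+l-b$, and $f_m\ge R-1$ for all $m\le l$. For
$b<l$, (\ref{sq}) gives
\begin{equation}\label{bad}
\sum_{m=b+1}^lY_m(x)\ge\sum_{m=b+1}^l(2f_m-f_{m-1})\ge(R-3)(l-b).
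\end{equation}
Consequently
\begin{equation}\label{Del}
\Delta_l(x)\le\max_{b\le l}\,e^{R+l-b}\phi_b(x)\,
1\Big\{\sum_{m=b+1}^lY_m(x)\ge(R-3)(l-b)\Big\}.
\end{equation}

The $Y_m$ are correlated with the $\phi_b$. We handle this with random weights.
For a small absolute $\kappa>0$, set $w_0=\hat w_0=q_0^{-4}$ and
\[
\hat w_l(x)=\inf_y\,q_l(x-y)^{-4}w_{l-1}(y),\qquad
w_l(x)=e^{-\kappa Y_l(x)}\hat w_l(x).
\]
Define
\[
d_l=L_l\E\int\Delta_l^4w_l\,dx,\qquad e_l=L_l\E\int\phi_l^4\hat w_l\,dx .
\]
We have $e_0\le C$. The weight $\hat w_b$ depends only on generations before
$b-1$, so (\ref{four}) and $L_b\int q_b^4\le C$ give $e_b\le C\gamma d_{b-1}$. Also
$w_l\le\hat w_b\exp(-\kappa\sum_{m=b+1}^lY_m)$. Therefore (\ref{Del}) gives
\[
d_l\le e^{4R}\sum_{b\le l}\varepsilon^{l-b}e_b,\qquad
\varepsilon=8e^{4-\kappa(R-3)} .
\]
By induction,
\begin{equation}\label{d}
d_k\le Ce^{4R}(2\varepsilon)^k\qquad\text{provided that }C\gamma e^{4R}\le\varepsilon .
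\end{equation}

The cost of removing the weights does not depend on $R$:
\begin{equation}\label{w}
L_k\E\int w_k^{-1}dx\le C^k .
\end{equation}
Indeed, $w_k^{-1}(x)$ is the supremum of
\[
q_0(z_0)^4\prod_{m=1}^kq_m(z_m-z_{m-1})^4e^{\kappa Y_m(z_m)}
\]
over sequences ending at $z_k=x$. Move each $z_m$ to the nearest point of a grid
of spacing $r_m$. Each $q_m$ and each $Y_m$ changes by at most a constant
factor, because $K_m$ changes by $O(q_m^4)$. The product of the $q_m^4$, summed
over all grid sequences, is at most $C^k$. It remains to show that
$\E\exp[C\kappa\sum_mY_m(z_m)]\le C^k$ for each fixed sequence.

Remove the absolute values in the $Y_m$ by summing over $4^k$ choices of sign.
For a point of generation $l$ at $y$, put
\[
\sigma=\sum_{m>l}q_m(z_m-y)^2,\qquad T=\max_{m>l}2^{m-l}q_m(z_m-y)^2 .
\]
Then $\sigma\le\min(T,2+\log_2^+T)$. The point contributes
$C\kappa(\alpha+s\alpha')$ to the exponent, where
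$0\le\alpha\le\min(\sigma,\sigma^2)$ and $|\alpha'|\le\sigma$. Both coefficients are
fixed before the signs of its generation are revealed. For small $\kappa$,
\[
e^{C\kappa\alpha}\cosh(C\kappa\alpha')-1\le CT^2
\le C\sum_{m>l}4^{m-l}q_m(z_m-y)^4 .
\]
The integral of the right side against $\gamma L_l\,dy$ is at most
$C\sum_{m>l}(4/8)^{m-l}\le C$. Average over the generations from last to first.
By the Poisson exponential formula, each contributes a bounded factor. This
proves (\ref{w}).

By the Cauchy--Schwarz inequality, (\ref{grad}), (\ref{d}) and (\ref{w}),
\begin{equation}\label{in}
\E(\nabla_jF)^2\le C_R(C\varepsilon)^{k/2}\qquad\text{for }|h_j|\le L_0 .
\end{equation}

For $|h_j|>L_0$ a crude estimate suffices. Differentiating (\ref{int}) adds
$C[1+\Delta_{b-1}(0)]q_b(x)^3$ to $\phi_b(x)$, and (\ref{Del}) holds without the
indicator. Splitting the integral at $|x-y|=|x|/2$ shows that
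$L_b\int q_b(x-y)^8q_0(y)^8dy\le Cq_0(x)^8$. Induction with (\ref{four}) then gives
$\E\Delta_l(x)^4\le C_R^{l+1}q_0(x)^8$. The term of $F$ belonging to $j$ changes by
at most two, so (\ref{grad}) gives $\E(\nabla_jF)^2\le C_R^k$. These flips have
total rate at most a constant times $e^{-k^2}V$.

Choose $R$ to be a large absolute multiple of $1/p$, so that
$(C\varepsilon)^{1/2}\le8^{-4/p}$. The condition in (\ref{d}) and $\gamma\le1$ then
hold whenever $g\le e^{-C_0/p}$, with $C_0$ absolute. Adding the two kinds of
flips, we obtain
\begin{equation}\label{E}
\mathcal E(F)\le CV\,8^{-3k/p},
\end{equation}
where constants may now depend on $p$, $g$ and $\eta$, but not on $k$ or $V$.

To return to the lattice, compute the marks from the points with $|h|\le M$
only. Set all marks to zero if there are more than $M^2$ such points. Then
$A-F$ is bounded and almost surely continuous. By the Lemma, $\E(A-F)^2$ and
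$\mathcal E(F)$ converge to their Poisson values as $\delta\to0$, with (a)
controlling the tail of $\eta$. As $M\to\infty$, the truncated Poisson marks
eventually equal the original ones, and the number of marked points has moments
bounded uniformly in $M$. Thus (\ref{AF}) and (\ref{E}) may be used in
(\ref{up}).

Take the least $k$ for which (\ref{E}) gives $t\mathcal E(F)\le c_3V$, with $c_3$ a
small constant. Then $L_k\le Ct^{p/2}$ and $D(t)\le CVt^{p/2}$. This proves (ii)
for $n$ and $\tilde m$.

Finally we bound $W$. Put $F_i=s_i(1-u_{k,i})$. If spin $i$ is reversed, then
$1\le2[F_i(t)-F_i(0)]^2+2u_{k,i}(t)$. Using random signs $a_i$, the mean number of
reversed spins with $|h_i(t)|>w$ is therefore at most
\begin{equation}\label{tail}
4t\mathcal E(F)+2g\,\E\int dx\int_{|h|>w}u_k(x,h)\,dh .
\end{equation}
A marked point lies within $w^{-1/3}$ of $x$ with probability at most $CL_k/w$.
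The more distant points contribute at most $CL_kw$ to the mean square of
$X_b(x)$. Hence $|X_b(x)|>w/2$ with probability at most $CL_k/w$. Since
$u_k\le\sum_be^{R+k-b}\omega_b$, the quantity (\ref{tail}) is at most
$(4c_3+CL_k^2/w)V$. By (i), the mean number of reversed spins is at least $cV$.
Fewer than half of them have $|h|>w$ if $c_3$ is small and $w$ is a large
multiple of $L_k^2$. Thus $W/\delta\le Ct^p$ in the limit. $\square$
\medskip

Small values of $g$ occur in the model as it stands, without added disorder. By
(\ref{g}), they occur on every lattice when the hole is dug in the wings of the
field distribution, where (ii) holds with $p=O(H^{-2})$. They also occur at
$H=0$. On a simple tetragonal lattice with short spacing $a$ along the easy
axis, the chain through a site produces the field
$-2a^{-3}\sum_{m\ne0}s_m/|m|^3$. The sum has an integrable characteristic
function, so $g\le Ca^3$.

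The theorem has limits. We have not evaluated $C_0$, and we do not decide the
exponent for cubic lattices at $H=0$, where $g$ is between about $0.1$ and $0.2$
\cite{FA}. Nor do we prove that a single exponent exists, or that the limits
$\delta\to0$ and $V\to\infty$ commute.

We have shown that $W/\delta$ grows at least as a power of time on every Bravais
lattice and at every applied field. This includes $g<3^{5/2}/8\pi^3\simeq0.063$,
where Eq.~(\ref{FAeq}) has no positive root. For small $g$, both the hole width
and the magnetization loss grow with an exponent of at most $C_0/\ln(1/g)$.
Neither $1/2$ nor any other exponent can therefore hold for all lattices.

\noindent\rule{3in}{0.01in}

\begin{thebibliography}{99}
\bibitem{AF}J. J. Alonso and J. F. Fern\'andez, Phys. Rev. Lett. {\bf 87},
097205 (2001); arXiv:cond-mat/0302338.
\bibitem{ST}P. C. E. Stamp and I. S. Tupitsyn, arXiv:cond-mat/0211413.
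\bibitem{TSP}I. S. Tupitsyn, P. C. E. Stamp and N. V. Prokof'ev, Phys. Rev. B
{\bf 69}, 132406 (2004); arXiv:cond-mat/0407713.
\bibitem{FA}J. F. Fern\'andez and J. J. Alonso, Phys. Rev. B {\bf 69}, 024411
(2004); arXiv:cond-mat/0508547, Eq.~(5). These papers identify $g$, up to a
numerical factor, as the controlling parameter. See also
arXiv:cond-mat/0406641.
\bibitem{PS}N. V. Prokof'ev and P. C. E. Stamp, Phys. Rev. Lett. {\bf 80}, 5794
(1998). Their square-root law for saturated samples is a separate question.
\bibitem{note}When thermal energies are comparable to the window energy, a hole
also develops in the field distribution of all spins; see Ref.~\cite{AF} and
arXiv:cond-mat/0309378. We do not treat that thermal hole, and we do not
recompute the coefficient $0.75$.
\bibitem{KCM}I. Hartarsky and C. Toninelli, \emph{Kinetically Constrained
Models}, SpringerBriefs in Mathematical Physics, Vol.~53. For path bounds, see
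P. Diaconis and D. Stroock, Ann. Appl. Probab. {\bf 1}, 36 (1991).
\bibitem{Lev}L. S. Levitov, Phys. Rev. Lett. {\bf 64}, 547 (1990).
\bibitem{REM}C. Borgs, J. Chayes, S. Mertens and C. Nair,
arXiv:cond-mat/0501760; A. Bovier and I. Kurkova, arXiv:cond-mat/0504366.
\bibitem{East}P. Sollich and M. R. Evans, Phys. Rev. Lett. {\bf 83}, 3238
(1999); D. Aldous and P. Diaconis, J. Stat. Phys. {\bf 107}, 945 (2002).
\bibitem{LP}G. Last and M. Penrose, \emph{Lectures on the Poisson Process}
(Cambridge University Press, 2017). For a Poisson process $\Pi$ of intensity
$\mu$, the Mecke formula is
$\E\sum_{y\in\Pi}f(y,\Pi)=\int\E f(y,\Pi\cup\{y\})\,\mu(dy)$, and the exponential
formula is $\E\prod_{y\in\Pi}[1+f(y)]=\exp\int f\,d\mu$, both for $f\ge0$.
\end{thebibliography}
\end{document}
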